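\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE An elementary proof of the central limit theorem for triangular arrays of non-homogeneous Markov chains}

\bigskip
{\Large Abstract}
\end{center}

We give a short proof of Peligrad's central limit theorem for triangular arrays of non-homogeneous Markov chains under a condition on the maximal coefficient of correlation. The sum is cut into consecutive blocks of equal length, and the pigeonhole principle provides a position of the cuts for which the blocks behave like independent variables. Only second moment estimates and the central limit theorem for independent summands are needed. The proof also removes the logarithmic factor from Peligrad's hypothesis.

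\section{Introduction and notations}

In 1956 Dobrushin \cite{Do} determined how close to $1$ the contraction coefficients of a non-homogeneous Markov chain may come without destroying the central limit theorem (CLT). His long blocking argument was replaced by a martingale proof by Sethuraman and Varadhan \cite{SV}. Peligrad \cite{Pe} then obtained a counterpart of the theorem for the maximal coefficient of correlation, which applies to many chains whose contraction coefficient equals $1$. This note gives a simpler proof of her theorem, under a slightly weaker hypothesis.

For each $n$ let $(\xi_{n,j})_{1\le j\le n}$ be a Markov chain with values in a measurable space, and let
\[
X_{n,j}=f_{n,j}(\xi_{n,j}),\qquad S_n=\sum_{j=1}^nX_{n,j},
\]
where the $f_{n,j}$ are real measurable functions with $\E X_{n,j}=0$ and $\E X_{n,j}^2<\infty$. Write $\|Y\|=(\E|Y|^2)^{1/2}$ and
\[
\sigma_n^2=\|S_n\|^2,\qquad b_n^2=\sum_{j=1}^n\|X_{n,j}\|^2 .
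\]
The maximal coefficient of correlation $\rho_n$ of the $n$th row is the least nonnegative number such that
\begin{equation}
|\E YZ|\le\rho_n\|Y\|\,\|Z\| \label{defrho}
\end{equation}
for all $2\le j\le n$ and all real, centered, square integrable functions $Y$ of $\xi_{n,j-1}$ and $Z$ of $\xi_{n,j}$. Put $\lambda_n=1-\rho_n$. As in \cite{Pe}, we assume throughout that $\lambda_n\sigma_n>0$.

Theorem 1 of \cite{Pe} states that $S_n/\sigma_n$ is asymptotically standard normal if $|X_{n,j}|\le C_n$ a.s.\ and
\begin{equation}
\frac{C_n(1+|\ln\lambda_n|)}{\lambda_n\sigma_n}\to0 . \label{Pel}
\end{equation}
The proofs in \cite{SV} and \cite{Pe} follow Gordin's method \cite{Go}. The $j$th partial sum becomes a martingale when one adds $A_j$, the conditional expectation of the remaining terms, and the martingale CLT is applied after showing that $\max_j|A_j|/\sigma_n$ is negligible. The contraction coefficient gives a uniform bound on $A_j$, but $\rho_n$ does not. For this reason \cite{Pe} estimates all the moments of $A_j$ by interpolation and sums them into an exponential inequality. The logarithm in (\ref{Pel}) comes from that step.

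We do not estimate the maximum at all. It suffices that $A_j$ be small in mean square along one arithmetic progression, which we are free to choose. The proof has two parts:

(1) Long, uniformly small blocks obey the CLT if their conditional means are small and their variances add up to about $1$ (Proposition \ref{blocks}).

(2) Among the $m$ ways of cutting a row into blocks of length $m$, one has the last two properties as soon as $m\lambda_n$ is large (Proposition \ref{cuts}).

\noindent Both parts apply when $1/\lambda_n\ll m\ll\sigma_n/C_n$. The martingale CLT, interpolation and exponential inequalities are not used.

Several ingredients come from earlier work. Lemma \ref{energy} is a step in the proofs of the variance lower bounds in \cite{SV} and \cite[Section 4]{Pe}, and we include its short proof. Blocking goes back to Bernstein \cite{Be}, although here no separating blocks are discarded. Hafouta \cite{Ha} uses blocks of a different construction, whose variances add up to the order of $\sigma_n^2$, in order to apply the CLT for $\rho$-mixing arrays of Merlev\`ede, Peligrad and Utev \cite{MPU}. Splitting a conditional characteristic function into a constant and a centered part is an elementary form of Nagaev's perturbation method \cite{Na}.

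A condition on $\rho_n$ with no logarithm already appears in Lifshits \cite{Li}. His Theorem 3, which we quote from the abstract of that paper, gives the CLT when the individual variances lie between two positive constants and, for every $\varepsilon>0$,
\[
\frac1{n\lambda_n^2}\sum_{j=1}^n\E X_{n,j}^2I(|X_{n,j}|>\varepsilon\sqrt n\,\lambda_n^{3/2})\to0 .
\]
So we claim no priority for the absence of the logarithm. Our contribution is the choice of the cuts and the short proof that results from it.

The results are stated in Section 2. Sections 3 and 4 contain parts (1) and (2), and Section 5 combines them.

When working within a row we drop the index $n$, except from $S_n$. To avoid incomplete blocks, we let $\xi_j$ be a constant and $X_j=0$ for all integers $j$ outside $[1,n]$. The extended sequence is a Markov chain that satisfies (\ref{defrho}) for every $j$. Let $\F_j=\sigma(\xi_l,\ l\le j)$. We use $\rho$ only through the standard inequality
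\begin{equation}
\|\E(V|\F_{j-m})\|\le\rho^m\|V\|,\qquad m\ge1, \label{contr}
\end{equation}
valid for every centered, square integrable, real or complex function $V$ of $\xi_j$. Indeed, $V'=\E(V|\F_{j-1})$ is a centered function of $\xi_{j-1}$, so for real $V$ we have $\|V'\|^2=\E V'V\le\rho\|V'\|\,\|V\|$. Now iterate, and treat real and imaginary parts separately.

\section{Results}

Since (\ref{Pel}) implies condition (\ref{main}) below, the following statement contains Theorem 1 of \cite{Pe}.

\begin{theorem}
\label{CLT}
Assume that $\max_{j}|X_{n,j}|\le C_n$ a.s., where the positive constants $C_n$ satisfy
\begin{equation}
\frac{C_n}{\lambda_n\sigma_n}\to0\quad\text{as }n\to\infty. \label{main}
\end{equation}
Then
\begin{equation}
S_n/\sigma_n\overset{\mathcal D}{\rightarrow}N(0,1)\quad\text{as }n\to\infty. \label{normal}
\end{equation}
\end{theorem}

The corollaries in \cite{Pe} lose their logarithmic factors as well.

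\begin{corollary}
\label{bn}
If $\max_j|X_{n,j}|\le C_n$ a.s.\ and $C_n/(\lambda_n^{3/2}b_n)\to0$, then (\ref{normal}) holds. In particular, $n\lambda_n^3\to\infty$ suffices when the $X_{n,j}$ are uniformly bounded and their variances are bounded away from $0$.
\end{corollary}

\begin{corollary}
\label{Lind}
The convergence (\ref{normal}) holds if, for every $\varepsilon>0$,
\begin{equation}
\frac1{\lambda_n\sigma_n^2}\sum_{j=1}^n\E X_{n,j}^2I(|X_{n,j}|>\varepsilon\lambda_n\sigma_n)\to0 . \label{lind}
\end{equation}
\end{corollary}

\begin{remark}
Let $\delta_n$ be the largest contraction coefficient of the transition kernels in the $n$th row, and let $\alpha_n=1-\delta_n$. By \cite[Lemma 4.1]{SV}, $\rho_n\le\delta_n^{1/2}$, so $\lambda_n\ge\alpha_n/2$. Hence Corollary \ref{bn} also contains Dobrushin's theorem in the form given in \cite{SV}, whose hypothesis is $C_n^2/(\alpha_n^3b_n^2)\to0$.
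\end{remark}

\section{Central limit theorem for block sums}

Given integers $m\ge1$ and $0\le r<m$, cut the row at the times $\tau_k=km-r$, $0\le k\le n$, and put
\[
U_k=\sum_{\tau_{k-1}<j\le\tau_k}X_j,\qquad \G_k=\F_{\tau_k}.
\]
Since $\tau_0\le0$ and $\tau_n\ge n$, we have $S_n=U_1+\dots+U_n$.

\begin{proposition}
\label{blocks}
Suppose that $m$ and $r$ are chosen for each $n$ so that, as $n\to\infty$,
\begin{gather}
\rho^m\to0,\qquad u:=\max_k\|U_k\|_\infty\to0, \label{H1}\\
\sum_{k=1}^n\|U_k\|^2\to1,\qquad\sum_{k=1}^n\|\E(U_k|\G_{k-1})\|^2\to0 . \label{H2}
\end{gather}
Then $S_n\overset{\mathcal D}{\rightarrow}N(0,1)$.
\end{proposition}

\textbf{Proof.} Fix a real $t$. Put $W_k=e^{itU_k}-1$, and for $0\le k\le n$ write
\[
\E\big(e^{it(U_{k+1}+\dots+U_n)}\,\big|\,\G_k\big)=z_k+g_k ,
\]
where $z_k$ is a constant and $\E g_k=0$. Thus $|z_k|\le1$, $z_0=\E e^{itS_n}$, $z_n=1$ and $g_n=0$. By the Markov property, $g_k$ is a function of $\xi_{\tau_k}$. Conditioning $(1+W_k)(z_k+g_k)$ on $\G_{k-1}$ gives
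\begin{equation}
z_{k-1}+g_{k-1}=z_k+\E(z_kW_k+g_k+W_kg_k\,|\,\G_{k-1}). \label{rec}
\end{equation}
We use first the centered part of this identity and then its mean.

Centering does not increase the $\mathbf L_2$ norm, and $|W_k|\le|tU_k|\le|t|u$. So (\ref{rec}) and (\ref{contr}) give
\[
\|g_{k-1}\|\le w_k+(\rho^m+|t|u)\|g_k\|,\qquad\text{where }w_k=\|\E(W_k|\G_{k-1})\| .
\]
From $|e^{ix}-1-ix|\le x^2$ we get $w_k\le|t|\,\|\E(U_k|\G_{k-1})\|+t^2u\|U_k\|$, and therefore $\sum_kw_k^2\to0$. For large $n$ we have $\rho^m+|t|u\le1/2$, so that $\|g_{k-1}\|^2\le2w_k^2+\frac12\|g_k\|^2$. Summing over $k$ and using $g_n=0$, we find
\[
\sum_k\|g_k\|^2\le4\sum_kw_k^2\to0 .
\]

Taking expectations in (\ref{rec}) gives $z_{k-1}=z_k\E e^{itU_k}+\E W_kg_k$. We iterate this relation, using $|\E e^{itU_k}|\le1$, and apply the Cauchy--Schwarz inequality:
\[
\Big|\E e^{itS_n}-\prod_{k=1}^n\E e^{itU_k}\Big|\le\sum_k|\E W_kg_k|
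\le|t|\Big(\sum_k\|U_k\|^2\Big)^{1/2}\Big(\sum_k\|g_k\|^2\Big)^{1/2}\to0 .
\]
The product is the characteristic function of a sum of independent centered variables, bounded by $u\to0$, whose total variance tends to $1$. By Lindeberg's theorem it converges to $e^{-t^2/2}$. $\Diamond$

\section{Bounds for the block sums of Markov chains}

In this section $n$ is fixed and the variables are scaled so that $\|S_n\|=1$. For every integer $j$ let
\[
A_j=\E\Big(\sum_{l>j}X_l\,\Big|\,\F_j\Big),\qquad M_j=\E(S_n|\F_j)=\sum_{l\le j}X_l+A_j .
\]
By the Markov property, $A_j$ is a centered function of $\xi_j$. The sequence $(M_j)$ has orthogonal increments, and it equals $0$ for $j\le0$ and $S_n$ for $j\ge n$.

\begin{lemma}
\label{energy}
We have $\sum_j\|A_j\|^2\le\sum_j\|X_j+A_j\|^2\le1/\lambda$.
\end{lemma}

\textbf{Proof.} Let $Z_j=X_j+A_j$. Then $A_{j-1}=\E(Z_j|\F_{j-1})$, which gives the first inequality. Also $M_j-M_{j-1}=Z_j-A_{j-1}$, so by Pythagoras' theorem and (\ref{contr}),
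\[
\|M_j-M_{j-1}\|^2=\|Z_j\|^2-\|A_{j-1}\|^2\ge(1-\rho^2)\|Z_j\|^2\ge\lambda\|Z_j\|^2 .
\]
The left sides add up to $\|S_n\|^2=1$. $\Diamond$

\begin{proposition}
\label{cuts}
For every $m\ge1$ there is $r\in\{0,\dots,m-1\}$ such that
\[
\Big|\Big(\sum_{k=1}^n\|U_k\|^2\Big)^{1/2}-1\Big|\le\frac2{\sqrt{m\lambda}}
\qquad\text{and}\qquad
\sum_{k=1}^n\|\E(U_k|\G_{k-1})\|^2\le\frac4{m\lambda}.
\]
\end{proposition}

\textbf{Proof.} The $m$ values of $r$ give disjoint sets of cuts. By Lemma \ref{energy}, one of them satisfies
\[
\sum_{k=0}^n\|A_{\tau_k}\|^2\le\frac1{m\lambda}.
\]
For this $r$ let $D_k=M_{\tau_k}-M_{\tau_{k-1}}$. Then $U_k-D_k=A_{\tau_{k-1}}-A_{\tau_k}$, so
\[
\sum_{k=1}^n\|U_k-D_k\|^2\le\frac4{m\lambda}.
\]
Since $\sum_k\|D_k\|^2=1$, the first bound follows from the triangle inequality. The second follows because $\E(U_k|\G_{k-1})=\E(U_k-D_k|\G_{k-1})$. $\Diamond$

\section{Proofs of the main results}

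\subsection{Proof of Theorem \ref{CLT}}

After dividing $X_{n,j}$ and $C_n$ by $\sigma_n$, we may assume that $\sigma_n=1$ and $C_n/\lambda_n\to0$. Take $m=\lceil(\lambda_nC_n)^{-1/2}\rceil$. Then
\[
m\lambda_n\ge(\lambda_n/C_n)^{1/2}\to\infty,\qquad mC_n\le(C_n/\lambda_n)^{1/2}+C_n\to0 .
\]
With $r$ chosen by Proposition \ref{cuts}, condition (\ref{H2}) holds. Condition (\ref{H1}) holds because $\rho_n^m\le e^{-m\lambda_n}$ and $u\le mC_n$. Proposition \ref{blocks} gives (\ref{normal}). $\Diamond$

\subsection{Proof of Corollary \ref{bn}}

Write $X_j=(X_j+A_j)-A_j$. After scaling by $\sigma_n$, Lemma \ref{energy} and the triangle inequality give $b_n\le2\sigma_n\lambda_n^{-1/2}$. Hence $C_n/(\lambda_n\sigma_n)\le2C_n/(\lambda_n^{3/2}b_n)\to0$, and Theorem \ref{CLT} applies. In the special case, $C_n$ is constant and $b_n^2\ge cn$ for some $c>0$. $\Diamond$

\subsection{Proof of Corollary \ref{Lind}}

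We truncate, as in \cite{Pe}. Pick positive numbers $\varepsilon_n\to0$ for which (\ref{lind}) remains true with $\varepsilon=\varepsilon_n$. Let $X_j''$ be $X_jI(|X_j|>\varepsilon_n\lambda_n\sigma_n)$ minus its mean, and let $X_j'=X_j-X_j''$. Both are centered functions of $\xi_j$, and $|X_j'|\le2\varepsilon_n\lambda_n\sigma_n$. By (\ref{contr}),
\[
|\E X_j''X_l''|\le\tfrac12\rho_n^{|j-l|}\big(\|X_j''\|^2+\|X_l''\|^2\big).
\]
Summing over $j$ and $l$ and using (\ref{lind}), we obtain
\[
\Big\|\sum_jX_j''\Big\|^2\le\frac2{\lambda_n}\sum_j\|X_j''\|^2=o(\sigma_n^2).
\]
Consequently $\|\sum_jX_j'\|/\sigma_n\to1$, and the array $(X_j')$ satisfies (\ref{main}). Theorem \ref{CLT} and Slutsky's lemma give (\ref{normal}). $\Diamond$

\end{document}
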